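\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate]{label=\roman*),leftmargin=*,topsep=0.1cm,itemsep=0.05cm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Annihilators of horofunction boundaries of Cayley graphs:\\ every countable abelian torsion group occurs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
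The annihilator of a Cayley graph is the subgroup on which all horofunctions vanish. Bodart, Ron-George and Yadin proved that it is locally finite and asked whether it can be infinite. We show that it can, and that an abelian group is the annihilator of some Cayley graph if and only if it is countable and torsion. The examples are four-generated torsion groups of intermediate growth. Each of them also has a Cayley graph with trivial annihilator, so finiteness of the annihilator depends on the generating set. The proof rests on a recurrence property, at every scale, of all walks with large range in the first Grigorchuk group. This property allows every long geodesic of a suitable extension to absorb a given central element without changing its length.\\

\noindent MSC classes: 20F65, 20E08, 20F50, 20F69.
\end{abstract}

\paragraph{Context.} The horofunctions of a metric space \cite{Gro81} are a substitute for the linear functionals of a normed space, see \cite{Kar21}. Unlike linear functionals, they need not separate points. For an infinite group $G$ with a finite symmetric generating set $S$, this failure is measured by the \emph{annihilator}
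\[
N(G,S)=\{e\in G \mid \varphi(e)=0 \text{ for every horofunction } \varphi \text{ of the Cayley graph}\}.
\]
Two vertices $x,y$ receive the same value from every horofunction exactly when $x^{-1}y\in N(G,S)$. Bodart, Ron-George and Yadin \cite{BRY25} showed that $N(G,S)$ is a locally finite subgroup, and that it is unchanged if only Busemann points, i.e.\ limits of geodesic rays, are used. Its finiteness is a key step in their theorem that a group having a Cayley graph with finitely many Busemann points is virtually cyclic. They asked whether $N(G,S)$ can ever be infinite \cite[Question 1.9]{BRY25}. Ron-George and Yadin had asked earlier whether the subgroup of $N(G,S)$ acting trivially on the horofunction boundary is always finitely generated \cite[Question 2.4]{RY23}.

\paragraph{Main results.} We answer both questions by realizing a prescribed abelian group as an annihilator.

\begin{Theorem}[Main theorem on annihilators]\label{thm:main}
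Let $C$ be a countable abelian torsion group. There exist a four-generated torsion group $G_C$ of intermediate growth, containing $C$ as a central subgroup, and two finite symmetric generating sets $S,S'$ of $G_C$ such that
\begin{enumerate}
\item $N(G_C,S)=C$, and $C$ is the kernel of the action of $G_C$ on the horofunction boundary of $(G_C,S)$;
\item $N(G_C,S')=\{1\}$.
\end{enumerate}
\end{Theorem}

For instance, $\bigoplus_{\N}\Z/2$ and $\Q/\Z$ are annihilators. Since annihilators are countable and locally finite \cite[Proposition 1.6]{BRY25}, we obtain a complete description in the abelian case.

\begin{Corollary}
An abelian group is isomorphic to the annihilator of a Cayley graph if and only if it is countable and torsion.
\end{Corollary}

Products give further examples, among them non-amenable ones, and show that every countable virtually abelian torsion group embeds in an annihilator (Corollary~\ref{cor:products}). Table~\ref{tab:examples} places these examples next to cases where the annihilator is finite. We do not determine which locally finite groups occur in general.

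\begin{table}[!h]
\centering\small
\caption{Annihilators of some Cayley graphs}\label{tab:examples}
\smallskip
\begin{tabular}{c|c|c|c}
Group & Generating set & Annihilator & \\ \hline
virtually torsion-free, or $\Z/2\wr\Z$ & any & finite & \cite{BRY25}\\ \hline
any & with spheres of size $\asymp\omega^n$ & finite & Proposition~\ref{prop:width}\\ \hline
$G_C$ & $S$ & $C$ & Theorem~\ref{thm:main}\\ \hline
$G_C$ & $S'$ & trivial & Theorem~\ref{thm:main}\\ \hline
$G_C\times\Lambda$, $\Lambda$ finitely generated & product set & contains $C$ & Corollary~\ref{cor:products}\\ \hline
$G_C\wr\Phi$, $\Phi$ finite & product set & contains $C\wr\Phi$ & Corollary~\ref{cor:products}
\end{tabular}
\end{table}

An element $e$ lies in the annihilator if and only if $|ex|=|x|$ for all but finitely many $x$. The difficulty is thus to control \emph{all} long geodesics, for infinitely many $e$, with one finite generating set. We use a lamplighter construction over an orbit of the first Grigorchuk group $\Gamma$, in which lamps are switched at no extra cost and the available switch depends on how the site was reached. Every walk with large range in $\Gamma$ comes back many times to one site, with switches that differ at a prescribed scale (Proposition~\ref{prop:returns}). Two such switches generate a prescribed central element (Lemma~\ref{lem:lamp}), and sufficiently many repetitions absorb it (Lemma~\ref{lem:stall}). No description of the geodesics is needed for this step. The reverse inclusion is obtained by testing along one explicit family of geodesic rays.

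\paragraph{Related work.} The relevant literature falls into three groups.

First, on annihilators, Tointon and Yadin \cite{TY16} proved that graphs of linear growth have finitely many Busemann points. The converse for groups was obtained in \cite{RY23} assuming this for all Cayley graphs, and in \cite{BRY25} assuming it for one. The latter paper shows that any finite subgroup lies in the annihilator for a suitable generating set. It also constructs proper integer-valued left-invariant metrics with infinite annihilator, but these are not word metrics, and on the lamplighter group, which is the example given there, all word metrics have finite annihilator \cite[Proposition 3.3]{BRY25}.

Second, permutational wreath products over $\Gamma$ were studied by Bartholdi and Erschler \cite{BE12} through inverted orbits. Their sublinear bound on inverted orbits is an input of our proof. Generating such a group by the rooted involution and one finite subgroup containing the lamps is also a known device, see e.g.\ \cite{Bri14}.

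Finally, large centers in finitely generated groups go back to Hall \cite{Hal54}. Central and FC-central extensions of Grigorchuk groups were studied by Erschler \cite{Ers04} and Zheng \cite{Zhe20}. The idea of inserting new finite groups at sparse scales appears in \cite{KP13,BE14,BZ21}, and we use it as well. These works control algebraic structure, growth, or distances up to constants, whereas the annihilator requires exact equalities of word lengths.

\paragraph{Structure of the article.} Section~\ref{sec:prelim} recalls annihilators and the facts on $\Gamma$ that we use. Section~\ref{sec:general} contains the statements that do not involve $\Gamma$: upper bounds on annihilators, a lemma on long products of subgroups, and the lamp group. In Section~\ref{sec:grig} we prove the recurrence property, construct $G_C$ and compute its annihilators. The growth estimate is in the Appendix.

\section{Preliminaries}\label{sec:prelim}

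\textbf{Notation:} Groups are written multiplicatively, except for direct sums of groups $\Z/n$, and $[x,y]=xyx^{-1}y^{-1}$. ``Almost all'' means all but finitely many. For a group $A$ and a set $Y$, we denote by $A^{(Y)}$ the group of finitely supported maps $Y\to A$, and by $\iota_y:A\to A^{(Y)}$ the inclusion of the coordinate $y$. Given an infinite group $G$ with a finite symmetric generating set $S$, we write $|x|$ for the word length of $x$.

\begin{Definition}
For $x\in G$ set $\varphi_x(y)=|y^{-1}x|-|x|$. A \emph{horofunction} is a pointwise limit of functions $\varphi_{x_n}$ with $|x_n|\to\infty$. The set of horofunctions is the \emph{horofunction boundary}, on which $G$ acts by $(x\cdot\varphi)(y)=\varphi(x^{-1}y)-\varphi(x^{-1})$. The set of common zeros of the horofunctions is the \emph{annihilator} $N(G,S)$.
\end{Definition}

\begin{Lemma}[{see \cite[Lemma 3.1]{BRY25}}]\label{lem:ann}
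For $e\in G$, the following statements are equivalent:
\begin{enumerate}
\item $e\in N(G,S)$;
\item $|ex|=|x|$ for almost all $x\in G$;
\item $|xe|=|x|$ for almost all $x\in G$.
\end{enumerate}
In particular $N(G,S)$ is a subgroup. Moreover $\varphi(xe)=\varphi(x)$ for all horofunctions $\varphi$, all $x\in G$ and all $e\in N(G,S)$.
\end{Lemma}
\begin{proof}
If $\varphi_x(e)=0$ for almost all $x$, then $e\in N(G,S)$. Otherwise, since the $\varphi_x$ are integer-valued and $|\varphi_x(y)|\le|y|$, a diagonal extraction gives a horofunction that does not vanish at $e$. So i) means that $|e^{-1}x|=|x|$ for almost all $x$. Replacing $x$ by $ex$ gives ii), and taking inverses gives iii). Finally $\varphi(xe)-\varphi(x)=(x^{-1}\cdot\varphi)(e)$.
\end{proof}

Automorphisms of the rooted binary tree act on the left on finite and infinite words over $\{0,1\}$. The \emph{section} $g|_u$ of an automorphism $g$ at a finite word $u$ is defined by $g(u\eta)=g(u)\,g|_u(\eta)$. It satisfies
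\begin{equation}\label{eq:sections}
(gh)|_u=g|_{h(u)}\,h|_u,\qquad g|_{uu'}=(g|_u)|_{u'}.
\end{equation}

\begin{Definition}
The \emph{first Grigorchuk group} $\Gamma$ is generated by the automorphism $a$, which flips the first digit and has trivial sections, and by the automorphisms $b,c,d$, which fix the first digit and satisfy
\[
(b|_0,b|_1)=(a,c),\qquad (c|_0,c|_1)=(a,d),\qquad (d|_0,d|_1)=(1,b).
\]
We write $\|g\|$ for the word length in these generators, and set $V=\{1,b,c,d\}$, $\xi=111\cdots$ and $Y=\Gamma\xi$. The points of $Y$ are called \emph{sites}.
\end{Definition}

Every $v\in V$ fixes $\xi$ and satisfies $v|_0\in\{1,a\}$ and $v|_1\in V$. Moreover $(ava)|_0=v|_1$ and $(ava)|_1=v|_0$. We use the following known results.

\begin{Proposition}[Known facts on $\Gamma$]\label{prop:known}\leavevmode
\begin{enumerate}
\item \emph{(\cite{Gri80,Gri84}, see \cite[Chapter VIII]{dlH00})} The group $\Gamma$ is a torsion group of intermediate growth, transitive on every level of the tree. The set $V$ is a Klein four-group, $a^2=(ba)^{16}=1$, and $\|g|_u\|\le(\|g\|+1)/2$ for all $g\in\Gamma$ and $u\in\{0,1\}$.
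\item \emph{(\cite{BG00})} Up to loops and multiple edges, the Schreier graph of $Y$ is a half-line starting at $\xi$. In other words, there is a bijection $\ell:Y\to\{0,1,2,\dots\}$ with $\ell(\xi)=0$ such that each generator changes $\ell$ by at most $1$, and at each site some generator increases $\ell$.
\item \emph{(\cite{Bar98}, \cite[Section 4]{BE12})} There are constants $C_0$ and $\alpha\in(0,1)$ such that, for all $n\ge1$, the ball of radius $n$ of $\Gamma$ has at most $\exp(C_0n^\alpha)$ elements, and for all $t_1,\dots,t_n\in V\cup\{a\}$,
\begin{equation}\label{eq:inverted}
\#\{t_1\cdots t_i\,\xi\mid 0\le i\le n\}\le C_0n^\alpha .
\end{equation}
\end{enumerate}
\end{Proposition}

We next define labels that distinguish, at each scale, between elements of $\Gamma$ sending $\xi$ to the same site. Let $\sigma(g)\in\Z/2$ be $1$ if $g$ flips the first digit and $0$ otherwise, and set $\beta(g)=\sigma(g|_0)+\sigma(g|_1)$. By \eqref{eq:sections}, $\beta:\Gamma\to\Z/2$ is a homomorphism. It satisfies $\beta(a)=0$ and $\beta(b)=1$.

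\begin{Definition}
For $k\ge0$, the \emph{label} of $g\in\Gamma$ at scale $k$ is $\tau_k(g)=\beta(g|_{1^k0})\in\Z/2$.
\end{Definition}

\begin{Lemma}\label{lem:labels}
For all $k\ge 0$ and $g,l\in\Gamma$,
\begin{enumerate}
\item $\tau_{k+1}(g)=\tau_k(g|_1)$;
\item $\tau_k(gl)=\tau_k(g)+\tau_k(l)$ if $l\xi=\xi$;
\item $\tau_k(g)=0$ if $\|g\|\le2^k$.
\end{enumerate}
In particular the site $g\xi$ and all the labels of $g$ depend only on the coset $gV$.
\end{Lemma}
\begin{proof}
Statement i) follows from \eqref{eq:sections}. If $l\xi=\xi$, then $l$ fixes $1^k$ and $1^{k+1}$, hence $1^k0$, and ii) follows from \eqref{eq:sections} as well. If $\|g\|\le2^k$, then Proposition~\ref{prop:known} i) gives $\|g|_{1^k}\|-1\le(\|g\|-1)/2^k<1$. Hence $g|_{1^k}\in V\cup\{a\}$ and $g|_{1^k0}\in\{1,a\}$, which proves iii). The last assertion follows from ii), and from iii) applied to the elements of $V$.
\end{proof}

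\section{Results on general groups}\label{sec:general}

\subsection{Annihilators and the width of geodesics}

We first record what an infinite annihilator demands of a Cayley graph. These bounds are not used in the construction. Let $\Sigma_n$ be the sphere of radius $n$, let $\omega=\lim_n|\Sigma_n|^{1/n}$, and for a horofunction $\varphi$ set $I_n(\varphi)=\{x\in\Sigma_n\mid\varphi(x)=-n\}$. This is the $n$-th cross-section of the union of the geodesics issued from $1$ along which $\varphi$ decreases at unit speed.

\begin{Proposition}[Two upper bounds]\label{prop:width}
For every horofunction $\varphi$,
\[
|N(G,S)|\le\liminf_{n\to\infty}|I_n(\varphi)|,\qquad |N(G,S)|\le\liminf_{n\to\infty}\omega^{-n}|\Sigma_n| .
\]
\end{Proposition}
\begin{proof}
Let $E\subset N(G,S)$ be finite and nonempty. By Lemma~\ref{lem:ann}, there is $R$ such that $|xe|=|e^{-1}x|=|x|$ whenever $e\in E$ and $|x|\ge R$. On the ball of radius $n$, the function $\varphi$ agrees with some $\varphi_{x'}$ with $|x'|\ge n$. So $I_n(\varphi)$ contains the $n$-th vertex $x$ of a geodesic from $1$ to $x'$. For $n\ge R$ it then contains $xE$, which gives the first bound.

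For $n,m\ge R$, each element of $\Sigma_{n+m}$ is a product $xy$ with $(x,y)\in\Sigma_n\times\Sigma_m$, and $(xe,e^{-1}y)$ is such a pair for every $e\in E$. Hence $|E|\,|\Sigma_{n+m}|\le|\Sigma_n|\,|\Sigma_m|$, and $|\Sigma_{kn}|/|E|\le(|\Sigma_n|/|E|)^k$ for all $k\geq 1$. Taking $k$-th roots and letting $k\to\infty$ yields $\omega^n\le|\Sigma_n|/|E|$.
\end{proof}

A single horofunction with cross-sections of bounded size thus forces the annihilator to be finite. Theorem~\ref{thm:main} provides Cayley graphs having no such horofunction.

\subsection{Long products of subgroups}

A product of subgroups is in general not a subgroup. The next lemma shows that it nevertheless absorbs central elements that are generated often enough.

\begin{Lemma}[Absorption of central elements]\label{lem:stall}
Let $F_1,\dots,F_t$ be subgroups of a finite group $B$, and let $1\le p_1<q_1<p_2<\dots<p_T<q_T\le t$ with $T\ge|B|$. Then there is $k$ such that
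\[
(F_1F_2\cdots F_t)\,z=F_1F_2\cdots F_t
\]
for every central element $z$ of $B$ that belongs to $\gen{F_{p_k},F_{q_k}}$.
\end{Lemma}
\begin{proof}
The sets $P_0=\{1\}$ and $P_i=F_1\cdots F_i$ form a nondecreasing chain of nonempty subsets of $B$. So $P_{i-1}\neq P_i$ for at most $|B|-1$ indices $i$, and one of the disjoint intervals $[p_k,q_k]$ contains no such index. The set $P=P_{p_k-1}=\dots=P_{q_k}$ satisfies $PF_{p_k}=P=PF_{q_k}$, whence $P\gen{F_{p_k},F_{q_k}}=P$. If $z$ belongs to this subgroup and is central, then $P_tz=PzF_{q_k+1}\cdots F_t=P_t$.
\end{proof}

\subsection{A lamp group with prescribed central elements}\label{sec:lamp}

For $n\ge1$, let $H_n=(\Z/4n)^2\times\Z/4n$ with the Heisenberg law
\[
(u,t)(u',t')=(u+u',\,t+t'+\det(u,u')).
\]
Its commutators are $[(u,t),(u',t')]=(0,2\det(u,u'))$. The quarter turn $J(u_1,u_2)=(-u_2,u_1)$ preserves the determinant. We can thus form the finite group $E_n=H_n\rtimes\gen r$, where $r$ has order $4$ and $r(u,t)r^{-1}=(Ju,t)$. Set
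\[
s=((1,0),0)\,r^2,\qquad z=((0,0),4),\qquad w(x,y)=[yx^{-1},\,xyx^{-2}].
\]
Then $s^2=1$, and $z$ is central of order $n$. For $r'=srs^{-1}$ we compute $r'r^{-1}=((1,-1),-1)$ and $rr'r^{-2}=((1,1),-1)$. Therefore
\begin{equation}\label{eq:word}
w(r,srs^{-1})=z,\qquad w(r,r)=1 .
\end{equation}

From now on we fix a countable abelian torsion group $C$ and a sequence $(\zeta_j)_{j\ge1}$ listing all its elements, with repetitions allowed. Let $o_{2j-1}=o_{2j}$ be the order of $\zeta_j$, and set $n_0=1$ and $n_i=o_1\cdots o_i$. In $\prod_{i\ge1}E_{n_i}$ consider
\[
\rho=(r,r,r,\dots),\qquad A_j=\gen{\rho,E_{n_1},\dots,E_{n_{2j}}},\qquad A=\bigcup_{j\ge1}A_j .
\]
Each $A_j$ is finite, so $A$ is locally finite. Let $z_i\in A$ have $i$-th coordinate $z^{n_{i-1}}$ and all other coordinates trivial. It is central of order $o_i$. On the central subgroup $D=\bigoplus_i\gen{z_i}$ of $A$ we define a surjective homomorphism
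\begin{equation}\label{eq:pi}
\pi:D\to C,\qquad \pi(z_{2j-1})=\pi(z_{2j})=\zeta_j .
\end{equation}
The group $\Theta=\bigoplus_{i\ge1}\Z/2$ acts on $A$: for $\eps\in\Theta$ and $f\in A$, let $\eps\cdot f$ be the conjugate of $f$ by $(s^{\eps_i})_{i\ge1}$. This action fixes $D$ pointwise.

\begin{Lemma}\label{lem:lamp}
Let $\eps\neq\eps'$ in $\Theta$, and let $i$ be the last coordinate at which they differ. Then $z_i\in\gen{\eps\cdot\rho,\ \eps'\cdot\rho}$.
\end{Lemma}
\begin{proof}
Since $\Theta$ fixes $z_i$, we may assume that $\eps=0$. By \eqref{eq:word}, the $k$-th coordinate of $w(\rho,\eps'\cdot\rho)$ is $z$ if $\eps'_k=1$, and is trivial otherwise. Raise this element to the power $n_{i-1}$. The coordinates $k<i$ become trivial because $n_k$ divides $n_{i-1}$, and the coordinates $k>i$ are already trivial. The result is $z_i$.
\end{proof}

\section{Studying walks and lamps over the Grigorchuk group}\label{sec:grig}

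\subsection{Walks with large range return at every scale}

\begin{Definition}
A \emph{walk} is a finite sequence $(g_i)$ in $\Gamma$ such that $g_{i}^{-1}g_{i+1}\in V\cup VaV$ for all $i$. Its \emph{range} is its number of distinct terms. For $m\ge0$, an \emph{$m$-return at the site $y$} is a pair of indices $p<q$ such that
\[
g_p\xi=g_q\xi=y\qquad\text{and}\qquad(\tau_m(g_p),\tau_{m+1}(g_p))\neq(\tau_m(g_q),\tau_{m+1}(g_q)).
\]
Returns are \emph{disjoint} if the corresponding intervals $[p,q]$ are pairwise disjoint.
\end{Definition}

\begin{Proposition}[Recurrence at every scale]\label{prop:returns}
For all $m\ge0$ and $T\ge1$ there is an integer $M(m,T)\ge 1$ such that every walk of range at least $M(m,T)$ has $T$ disjoint $m$-returns at a single site.
\end{Proposition}
\begin{proof}
We argue by induction on $m$. Disjoint returns of a subsequence are disjoint returns of the walk, so we are free to pass to subsequences.

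\emph{The case $m=0$.} Join two cosets $gV,g'V$ by an edge when $g^{-1}g'\in VaV$. This graph has degree at most $4$, and each coset has four elements. Fix $n\geq 1$. If the range of the walk is large enough in terms of $n$, the walk reaches a coset at distance $n$ from its initial one. Stop it there and erase loops. We obtain a subsequence whose first $n+1$ terms lie in distinct, successively adjacent cosets. By Lemma~\ref{lem:labels}, sites and labels only depend on cosets. We may thus replace these terms by representatives $h_0,\dots,h_n$ such that
\[
h_{i+1}=h_ix_ia,\qquad x_i\in V .
\]
Since the cosets are distinct, $x_i\ne1$ for $1\le i\le n-1$. For the same reason, no $16$ consecutive $x_i$ are all equal to $b$, as $(ba)^{16}=1$.

We claim that every interval $[t,t+19]\subset[0,n]$ contains a $0$-return. Observe that $ada$ fixes the first digit, with $(ada)|_0=b$ and $(ada)|_1=1$. Hence
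\begin{equation}\label{eq:ada}
ada\,\xi=\xi,\qquad\tau_0(ada)=\beta(b)=1 .
\end{equation}
Suppose first that $x_i=d$ for some $i\in[t+1,t+18]$. Then $h_{i+1}=(h_{i-1}x_{i-1})\,ada$, so $(i-1,i+1)$ is a $0$-return by \eqref{eq:ada} and Lemma~\ref{lem:labels}. Otherwise $x_{t+1},\dots,x_{t+18}\in\{b,c\}$, and $x_i=c$ for some $i\in[t+2,t+17]$. Then
\[
h_{i+2}=(h_{i-2}x_{i-2})\,l,\qquad l=(ax_{i-1}a)\,c\,(ax_{i+1}a).
\]
The three factors of $l$ fix the first digit, and $l|_1=x_{i-1}|_0\;c|_1\;x_{i+1}|_0=ada$. By \eqref{eq:ada} and Lemma~\ref{lem:labels}, we get $l\xi=\xi$ and $\tau_1(l)=1$. So $(i-2,i+2)$ is a $0$-return, which proves the claim.

There are consequently at least $\lfloor n/20\rfloor$ disjoint $0$-returns. By \eqref{eq:inverted}, the sites $h_i\xi=h_0\,x_0a\cdots x_{i-1}a\,\xi$ take at most $C_0(2n)^\alpha$ values. As $\alpha<1$, for $n$ large enough in terms of $T$ one site carries $T$ of these returns.

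\emph{From $m$ to $m+1$.} Let $(g_i)$ be a walk with first term $g_0$. For $u\in\{0,1\}$, let $W_u$ be the sequence of the sections $g_i|_1$, taken over the indices $i$ such that $g_i(1)=u$. We check that $W_u$ is a walk. A step in $V$ preserves $g_i(1)$ and a step in $VaV$ changes it. So for two consecutive retained indices $i<j$, the element $g_i^{-1}g_j$ lies in $V\cup VaVaV$. It fixes the first digit, whence $g_j|_1=g_i|_1\,(g_i^{-1}g_j)|_1$. Moreover, for $v,v',v''\in V$, we have $v|_1\in V$ and
\[
(vav'av'')|_1=v|_1\;v'|_0\;v''|_1\in V\cup VaV .
\]

Set $M=M(m,T)$, and suppose that both $W_0$ and $W_1$ have range less than $M$. Each $g_i$ is determined by $u=g_i(1)$, by the term $g_i|_1$ of $W_u$, and by $g_i|_0$. If $g_j(1)=u$ for all $j\le i$, then $g_i\in g_0V$. Otherwise let $j<i$ be the last index with $g_j(1)\ne u$. Then $g_i=g_jvav'$ with $v,v'\in V$, so
\[
g_i|_0=g_j|_1\;v|_1\;v'|_0\in g_j|_1\,V\,\{1,a\},
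\]
where $g_j|_1$ is a term of $W_{1-u}$. The range of $(g_i)$ is thus at most $4+2\cdot M\cdot8M$.

Take $M(m+1,T)=16M^2+5$. If the range of $(g_i)$ is at least this number, then some $W_u$ has $T$ disjoint $m$-returns at one site $y$. For the retained indices, $g_i\xi$ is the word $u$ followed by $g_i|_1(\xi)$, and $\tau_{k+1}(g_i)=\tau_k(g_i|_1)$. These returns are therefore disjoint $(m+1)$-returns of $(g_i)$ at the site $uy$.
\end{proof}

\subsection{The group $G_C$ and its long geodesics}

We attach the $j$-th element of $C$ to a scale $m_j$. The finite groups $A_j$ of Section~\ref{sec:lamp} are already fixed, so we can choose inductively positive integers $m_1,m_2,\dots$ such that
\begin{equation}\label{eq:scales}
2^{m_j}\ge|A_j|,\qquad m_{j+1}\ge m_j+2,\qquad 2^{m_{j+1}}\ge2M_j,\quad\text{where } M_j=M(m_j,|A_j|).
\end{equation}
For $g\in\Gamma$ set
\[
\eps(g)=\bigl(\tau_{m_1}(g),\tau_{m_1+1}(g),\tau_{m_2}(g),\tau_{m_2+1}(g),\dots\bigr).
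\]
By Lemma~\ref{lem:labels} iii), this is an element of $\Theta$, it is zero for $g\in V$, and
\begin{equation}\label{eq:local}
\|g\|\le2^{m_{j+1}}\quad\Longrightarrow\quad \eps(g)_i=0\text{ for all }i>2j,\ \text{ hence }\ \eps(g)\cdot\rho\in A_j .
\end{equation}
We let $\Gamma$ act by automorphisms on $A^{(Y)}$ through
\[
g\cdot\iota_{h\xi}(f)=\iota_{gh\xi}\bigl((\eps(gh)-\eps(h))\cdot f\bigr),\qquad g,h\in\Gamma,\ f\in A .
\]
By Lemma~\ref{lem:labels} ii), the difference $\eps(gh)-\eps(h)$ depends on $h$ only through $h\xi$, so the formula is well defined. It is an action because these differences telescope.

Define $\Pi:D^{(Y)}\to C$ by $\Pi((f_y)_{y})=\prod_y\pi(f_y)$, with $\pi$ as in \eqref{eq:pi}. This homomorphism is surjective and $\Gamma$-invariant, and its domain is central in $A^{(Y)}$. So $\Gamma$ acts on the locally finite group $K=A^{(Y)}/\ker\Pi$. We identify $D^{(Y)}/\ker\Pi$ with $C$. Then $C$ is central in $K\rtimes\Gamma$, and $K/C=(A/D)^{(Y)}$.

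\begin{Definition}
Let $\lambda\in K$ be the image of $\iota_\xi(\rho)$. We set
\[
G_C=\gen{a,b,c,\lambda}\le K\rtimes\Gamma,\qquad S=\{a\}\cup\bigl(\gen\lambda V\setminus\{1\}\bigr),\qquad S'=\{a,b,c,d,\lambda,\lambda^{-1}\}.
\]
\end{Definition}

By construction,
\begin{equation}\label{eq:conj}
g\lambda g^{-1}\ \text{ is the image in $K$ of }\ \iota_{g\xi}(\eps(g)\cdot\rho),\qquad\text{for all } g\in\Gamma .
\end{equation}
In particular $\lambda$ commutes with $V$. So $\gen\lambda V$ is a finite subgroup, and both $S$ and $S'$ are finite symmetric generating sets of $G_C$.

\begin{Proposition}[Long geodesics absorb $C$]\label{prop:lower}
We have $C\subset G_C$ and $C\subset N(G_C,S)$.
\end{Proposition}
\begin{proof}
Fix $j\ge1$. We show that, for almost all $x\in G_C$, the element $\zeta_jx$ of $K\rtimes\Gamma$ is a product of at most $|x|$ elements of $S$.

Since $a^2=1$ and $\gen\lambda V$ is a subgroup, a shortest word for $x$ has the form
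\begin{equation}\label{eq:geodesic}
x=(\lambda^{k_0}v_0)\,a\,(\lambda^{k_1}v_1)\,a\cdots a\,(\lambda^{k_n}v_n),\qquad v_i\in V,
\end{equation}
where $\lambda^{k_i}v_i\ne1$ for $0<i<n$. Each of these inner factors counts as one letter. So changing the exponents $k_1,\dots,k_{n-1}$ in any way gives a product of at most $|x|$ elements of $S$. Define a walk by $g_0=1$ and $g_{i+1}=g_iv_ia$. By \eqref{eq:conj}, we have $x=\kappa\,g_nv_n$, where $\kappa\in K$ is the image of the ordered product
\begin{equation}\label{eq:lamps}
\prod_{i=0}^{n}\iota_{g_i\xi}\bigl((\eps(g_i)\cdot\rho)^{k_i}\bigr)\in A^{(Y)} .
\end{equation}

Suppose first that $(g_1,\dots,g_{n-1})$ has range less than $M_j$. Then $g_0,\dots,g_n$ take at most $M_j+1$ values. Consecutive terms are at distance at most $2$ in $\Gamma$, so $\|g_i\|\le2M_j$ for all $i$. Hence $\|g_nv_n\|\le 2M_j+1$, and $\kappa$ lies in the subgroup generated by the $g\lambda g^{-1}$ with $\|g\|\le2M_j$. This subgroup is finite since $K$ is locally finite. So this case concerns only finitely many $x$.

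For every other $x$, there is $t\le n-1$ such that $(g_1,\dots,g_t)$ has range exactly $M_j$. As above, $\|g_i\|\le2M_j\le2^{m_{j+1}}$ for $i\le t$, so \eqref{eq:local} applies to these elements. By Proposition~\ref{prop:returns}, the walk $(g_1,\dots,g_t)$ has $|A_j|$ disjoint $m_j$-returns at one site $y$. For $1\le i\le t$ define a subgroup of $A_j$ by
\[
F_i=\gen{\eps(g_i)\cdot\rho}\ \text{ if } g_i\xi=y,\qquad F_i=\{1\}\ \text{ otherwise}.
\]
Let $(p,q)$ be any of these returns. Then $\eps(g_p)$ and $\eps(g_q)$ differ at the coordinate $2j-1$ or at the coordinate $2j$, and both vanish beyond $2j$. By Lemma~\ref{lem:lamp}, the subgroup $\gen{F_p,F_q}$ contains $z_{2j-1}$ or $z_{2j}$. Lemma~\ref{lem:stall}, applied with $B=A_j$, now gives $z_*\in\{z_{2j-1},z_{2j}\}$ such that
\[
(F_1\cdots F_t)\,z_*=F_1\cdots F_t .
\]

The contribution of the indices $1,\dots,t$ to the coordinate $y$ of \eqref{eq:lamps} is an element $f\in F_1\cdots F_t$. We can therefore change the exponents $k_i$ with $1\le i\le t$ and $g_i\xi=y$ so that this contribution becomes $fz_*$. The other coordinates are not affected. Since $z_*$ is central, the product \eqref{eq:lamps} is multiplied by $\iota_y(z_*)$, whose image in $K$ is $\pi(z_*)=\zeta_j$. The modified word \eqref{eq:geodesic} thus represents $\zeta_jx$, as announced.

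As $G_C$ is infinite, it follows that every $\zeta\in C$ belongs to $G_C$ and satisfies $|\zeta x|\le|x|$ for almost all $x$. The same inequality for $\zeta^{-1}$, applied to $\zeta x$, gives $|\zeta x|=|x|$ for almost all $x$. We conclude by Lemma~\ref{lem:ann}.
\end{proof}

\subsection{Geodesic rays and the exact annihilator}

To bound the annihilators from above, we use the rays that push a given site along the half-line $Y$ at maximal speed.

\begin{Proposition}\label{prop:upper}
We have $N(G_C,S)\subset C$ and $N(G_C,S')=\{1\}$.
\end{Proposition}
\begin{proof}
Let $|\cdot|$ be the word length for either generating set, and let $N$ be the corresponding annihilator. Write $\bar x$ for the image of $x\in G_C$ in $\Gamma$. Every generator has its image in $V\cup\{a\}$, so Proposition~\ref{prop:known} ii) gives
\begin{equation}\label{eq:speed}
\ell(\bar x^{-1}y')-\ell(y')\le|x|,\qquad\text{for all } x\in G_C,\ y'\in Y .
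\end{equation}
Fix $y\in Y$. Choose successively $s_1,s_2,\ldots\in\{a,b,c,d\}$ such that $\gamma_n=s_1\cdots s_n$ satisfies $\ell(\gamma_n^{-1}y)=\ell(y)+n$. By \eqref{eq:speed}, $|\gamma_n|=n$.

Let $e\in N$. For large $n$ we have $|e\gamma_n|=n$ by Lemma~\ref{lem:ann}. Applying \eqref{eq:speed} with $x=e\gamma_n$ and $y'=\bar ey$ gives $\ell(\bar ey)\ge\ell(y)$. This holds for every $y\in Y$, and also with $e^{-1}$ in place of $e$. So $\bar e$ preserves the injective function $\ell$, i.e.\ it fixes $Y$ pointwise. Since $\Gamma$ is transitive on every level, every finite word is a prefix of a point of $Y$. Hence $\bar e=1$ and $e\in K$.

Now take $n$ large and write $e\gamma_n=t_1\cdots t_n$ as a product of $n$ generators. Set $h_i=\bar t_1\cdots\bar t_i$. The sequence $\ell(h_i^{-1}y)$ goes from $\ell(y)$ to $\ell(y)+n$ in $n$ steps, so it increases at every step.

For $S'$, this excludes the letters $\lambda^{\pm1}$. Then $e\gamma_n\in\Gamma$, so $e=1$. For $S$, the element $e$ is the ordered product of the factors $h_{i-1}\lambda^kh_{i-1}^{-1}$ over the letters $t_i=\lambda^kv$ with $v\in V$. By \eqref{eq:conj}, the image of such a factor in $K/C=(A/D)^{(Y)}$ is supported at $h_{i-1}\xi$. If this site were $y$, we would have $h_{i-1}^{-1}y=\xi=v^{-1}\xi=h_i^{-1}y$, contradicting the strict increase. So the image of $e$ in $(A/D)^{(Y)}$ is trivial at $y$. As $y$ is arbitrary, $e\in C$.
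\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $G_C$ is generated by $a,b,c,\lambda$. It is a torsion group because $K$ and $\Gamma$ are, and its growth is intermediate by the Appendix. The two annihilators are given by Propositions~\ref{prop:lower} and~\ref{prop:upper}.

It remains to identify the kernel of the action on the boundary of $(G_C,S)$. If $e\in C$, then $e$ is central, so Lemma~\ref{lem:ann} gives $(e\cdot\varphi)(x)=\varphi(xe^{-1})-\varphi(e^{-1})=\varphi(x)$ for every horofunction $\varphi$. Conversely, suppose that $e$ fixes every $\varphi$. Then so does $e^{-1}$, which reads $\varphi(ex)=\varphi(e)+\varphi(x)$. Hence $\varphi(e^k)=k\varphi(e)$ for all $k\geq 1$. Since $e$ has finite order, $\varphi(e)=0$, and $e\in N(G_C,S)=C$.
\end{proof}

\begin{Corollary}[Products and virtually abelian groups]\label{cor:products}\leavevmode
\begin{enumerate}
\item For every finitely generated group $\Lambda$, the group $G_C\times\Lambda$ has a Cayley graph whose annihilator contains $C$.
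\item For every finite group $\Phi$, the group $G_C\wr\Phi$ has a Cayley graph whose annihilator contains $C\wr\Phi$. Consequently every countable virtually abelian torsion group embeds in the annihilator of a Cayley graph.
\end{enumerate}
\end{Corollary}
\begin{proof}
i) Let $S_\Lambda$ be a finite symmetric generating set of $\Lambda$, and take as generators the nontrivial elements of $(S\cup\{1\})\times(S_\Lambda\cup\{1\})$. The length of $(x,x')$ is then $\max(|x|,|x'|)$. Given $\zeta\in C$, choose $R$ such that $|\zeta x|=|x|$ whenever $|x|>R$. Suppose that $\max(|x|,|x'|)>R+|\zeta|$. Then either $|x|>R$, or both $|x|$ and $|\zeta x|$ are smaller than $|x'|$. In both cases $(\zeta x,x')$ and $(x,x')$ have the same length.

ii) In $G_C^\Phi\rtimes\Phi$, take as generators the nontrivial elements of $(S\cup\{1\})^\Phi\,\Phi$. Outside the finite subgroup $\Phi$, the length of an element is the maximum of the lengths of its coordinates in $G_C$. Left multiplication by $\Phi$ permutes these coordinates, so $\Phi$ lies in the annihilator. So does each copy of $C$, by the argument of i). Finally, a group with a normal subgroup $C$ and finite quotient $\Phi$ embeds in $C\wr\Phi$ by the Krasner--Kaloujnine theorem.
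\end{proof}

\begin{Remark}[Beyond virtually abelian annihilators]
The site at which a geodesic absorbs $\zeta_j$ depends on the geodesic. Our construction therefore identifies the copies of $C$ at all sites, and this requires them to be central. We do not know whether every countable locally finite group embeds in the annihilator of a Cayley graph, nor whether a finitely presented group can have an infinite annihilator.
\end{Remark}

\section*{Appendix}
\subsection*{Proof that $G_C$ has intermediate growth}

The group $G_C$ maps onto $\Gamma$, so its growth is not polynomial. For the upper bound, let $n>2^{m_1}$ and let $j$ satisfy $2^{m_j}<n\le2^{m_{j+1}}$. Then $|A_j|\le n$ by \eqref{eq:scales}.

Consider a word of length at most $n$ in $S$, and let $h_i\in\Gamma$ be the images of its prefixes. As in \eqref{eq:lamps}, it represents an element $\kappa h$, where $\|h\|\le n$ and $\kappa$ is the image of a map $Y\to A$ supported on the sites $h_i\xi$. By \eqref{eq:local}, this map takes its values in $A_j$. Its support lies among the $n+1$ sites with $\ell\le n$, and has at most $C_0n^\alpha$ elements by \eqref{eq:inverted}. Listing the pairs formed by a site and its value, we see that there are at most $((n+1)n)^{C_0n^\alpha}$ such maps. The ball of radius $n$ of $(G_C,S)$ therefore has at most
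\[
\exp(C_0n^\alpha)\,\bigl((n+1)n\bigr)^{C_0n^\alpha}=\exp\bigl(O(n^\alpha\log n)\bigr)
\]
elements. This is subexponential since $\alpha<1$.\qed

\end{document}
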